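# A short proof of the local limit theorem for random regular NAE-SAT in the condensation regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sly and Sohn proved that, in the condensation regime, the local statistics of a random solution of random regular NAE-SAT lie within $O(n^{-1/2})$ of an explicit limit. We give a much shorter proof. It uses only the existence of the fixed point that defines the limit and the known lower bound on the number of solutions. We cut a solution into blocks and compare the block counts with independent Poisson variables whose means are read off from the limit itself.

## 1. Introduction

### 1.1 The model and the limit

There are $n$ variables with $d$ numbered *ports* each, and $m=\alpha n$ clauses with $k$ numbered ports each. Put $N=nd=mk$. The edges form a uniform matching of variable ports to clause ports. Each edge $e$ has an independent uniform literal $L_e\in\{0,1\}$.

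An assignment $z\in\{0,1\}^n$ puts a *bit* $\sigma_i$ on every port $i$. The ports of a variable $v$ get $z_v$, and the clause end of an edge $e$ at $v$ gets $z_v\oplus L_e$. The assignment is a *solution* if no clause has all its bits equal. Let $Z$ be the number of solutions.

Throughout, $k$ exceeds a large absolute constant $k_0$, and
$$\alpha\in(\alpha_{\rm cond},\alpha_{\rm sat})\subset[(2^{k-1}-2)\log2,\ 2^{k-1}\log 2].$$
We write $\lambda\in(0,1)$ for the parameter $\lambda^\star$ at which the 1RSB complexity vanishes; see [SSZ, §1.6] and [SS, §1.3].

A *message* is a probability vector on $\{0,1\}$. A variable with inputs $y_1,\dots,y_{d-1}$ outputs $\zeta^{-1}\prod_i y_i(\cdot)$. A clause with inputs $x_1,\dots,x_{k-1}$ outputs $\zeta^{-1}(1-\prod_i x_i(\cdot))$. In both cases $\zeta$ is the normalizing sum. A message is flipped when it crosses an edge with literal $1$. Let $\dot{\mathcal R}\mu$ and $\hat{\mathcal R}\mu$ be the laws of the two outputs when i.i.d. inputs of law $\mu$ are reweighted by $\zeta^\lambda$.

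**Fact 1** [SSZ, Proposition 1.2]. *The iterates of $\dot{\mathcal R}\hat{\mathcal R}$, started from a uniformly random point mass, converge to a fixed point $\dot\mu$. It is invariant under $0\leftrightarrow1$, and $\phi:=\dot\mu(0<x(1)<1)\le7\cdot2^{-k}$.*

Put $\hat\mu=\hat{\mathcal R}\dot\mu$. With independent $x,x_i\sim\dot\mu$ and $y,y_i\sim\hat\mu$, define
$$\dot Z=\mathbb E\Big[\Big(\sum_\sigma\prod_{i\le d}y_i(\sigma)\Big)^\lambda\Big],\qquad \hat Z=\mathbb E\Big[\Big(1-\sum_\sigma\prod_{i\le k}x_i(\sigma)\Big)^\lambda\Big],\qquad \bar Z=\mathbb E\big[\langle x,y\rangle^\lambda\big].$$
Let $\mathfrak F=\log\dot Z+\alpha\log\hat Z-d\log\bar Z$. By the choice of $\lambda$, the 1RSB free energy equals $\mathfrak F/\lambda$.

**Fact 2** [NSS2, Theorem 1.1(b)]. *For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for large $n$, with probability at least $1-\varepsilon$,*
$$Z\ge Z_0:=\exp\Big(\frac{n\mathfrak F}{\lambda}-\frac{\log n}{2\lambda}-C_\varepsilon\Big).$$

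Let $\mathbb T$ be the infinite $(d,k)$-biregular tree. For a finite subtree $T$, let $\partial T$ be its set of *dangling* ports, meaning those not used by an edge of $T$. Given literals on $T$ and input messages $(\psi_i)_{i\in\partial T}$, put
$$Z_T=\sum_\sigma\prod_{i\in\partial T}\psi_i(\sigma_i).$$
The sum is over *admissible* bits (constant on each variable, nonconstant on each clause) such that the two bits of each edge $e$ differ by $L_e$.

Let $T_t$ be the ball of radius $2t-2$ around a variable of $\mathbb T$. The law $\mathcal P^t_\star$ of $(z,L)$ on $T_t$ is sampled in three steps:

1. Draw $L$ uniformly.
2. Draw i.i.d. inputs from $\hat\mu$, reweighted by $Z_{T_t}^\lambda$.
3. Draw a solution with probability $\prod_i\psi_i(\sigma_i)/Z_{T_t}$.

This is the measure of [SS, §1.4], where $Z_{T_t}$ is written as a Bethe product.

Now let $z$ be a uniform solution of the random instance. Let $\mathbb P^t_n(z_t,L_t)$ be the fraction of variables whose ball of radius $2t-2$ is a tree carrying the values $z_t$ and the literals $L_t$. We identify such a ball with $T_t$ by ordering children by port number.

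**Theorem** [SS, Theorem 1.3]. *For every $t\ge1$ and $\varepsilon>0$ there is $C=C(\varepsilon,\alpha,k,t)$ such that, with probability at least $1-\varepsilon$,*
$$d_{\rm TV}(\mathbb P_n^t,\mathcal P_\star^t)\le C/\sqrt n .$$

### 1.2 Previous work and what is new

The condensation picture was predicted in [KMRSZ]. The local limit below $\alpha_{\rm cond}$ was found for a broad class of models in [CKM]. For the present model, the satisfiability threshold is due to [DSS], the free energy to [SSZ], and the order of $Z$ to [NSS1, NSS2].

The only earlier proof of the Theorem known to me is that of Sly and Sohn. Besides Facts 1 and 2, it imports the detailed first-moment analysis of [SSZ, NSS1]: decay of free components, concentration of the boundary profile, and sharp moment asymptotics. It then proves $\ell^1$-concentration of the free-tree profile with a local limit theorem for triangular arrays. Finally, it bounds cycles through free components, couples an infinite spin system to a broadcast process, and identifies that process with $\mathcal P^t_\star$.

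**The new contribution is a direct proof from Facts 1 and 2 alone.** Fact 2 is deep, but it concerns only the number $Z$. The simplifications are as follows.

- The reference weights are probabilities under the limit law, so there is no optimizer to locate or identify.
- One explicit tilt (Lemma 7) replaces the imported optimization of the first moment.
- Conditioning on all but eight Poisson variables (Lemma 8) replaces the local limit theorems.
- A ball sees only finitely many linear statistics of the block counts, so no $\ell^1$-concentration is needed.
- Blocks carry the solution itself, so no resampling inside clusters is needed.

Several ideas are borrowed. The colours come from [CP, SSZ], and the factorization over free components from [NSS1]. The passage to a $\lambda$-tilted first moment follows [SSZ, NSS1, SS]. Colour-preserving matchings are used in [BC, SS]. Representing component counts by conditioned Poisson variables is classical [AT].

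**Conventions.** $C_0$ and $O(\cdot)$ involve absolute constants, and $X\lesssim Y$ means $X\le k^{O(1)}Y$. The constants in $C$ and $O_*(\cdot)$ may depend on $k,d,t$. We take $n$ large, since small $n$ are absorbed in the constant of the Theorem.

## 2. Blocks, and reduction to a first moment

A clause port is *critical* if its bit differs from the other $k-1$ bits of the clause. A clause has at most one critical port. We give ports the colours $\mathsf r,\mathsf b$ (*frozen*) and $\mathsf s,\mathsf f$ (*free*). A colouring is *valid* if it obeys three rules.

1. Each variable is either *frozen* (all ports frozen, at least one $\mathsf r$) or *free* (all ports free).
2. A clause port is $\mathsf r$ exactly when it is critical and all ports of its clause are frozen.
3. Call a clause *separating* if its frozen ports carry both bits. The free ports of a separating clause are $\mathsf s$. The free ports of any other clause are $\mathsf f$, and there are at least two of them.

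A *pattern* is a finite set of variables and clauses with numbered ports, admissible bits, a valid colouring, and a partial matching of variable ports to clause ports of the same colour. The bits determine the literals. We write $v,a,\ell$ for the numbers of variables, clauses and edges of a pattern $\tau$, and $|\tau|=v+a$.

A pattern is *closed* if no dangling port is $\mathsf f$. Cutting all non-$\mathsf f$ edges splits a pattern into connected *pieces*. A closed piece is a *block*. There are three kinds of block:

- a single frozen variable;
- a single separating clause;
- a *free block*, made of free variables and non-separating clauses, with dangling ports $\mathsf s$ at variables and $\mathsf b$ at clauses.

For a free block $\beta$, let $w(\beta)\ge1$ count the assignments to its variables that satisfy its clauses, keeping the literals and the dangling clause bits fixed. Put $w=1$ for other blocks, and extend $w$ multiplicatively to closed patterns.

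A *configuration* $\omega$ is a pattern on our $n$ variables and $m$ clauses with no dangling ports. Let $E_c$ be its number of edges of colour $c$. Put $\delta=2^{-k/2}$. Call $\omega$, or the vector $E=(E_c)$, *tame* if
$$E_{\mathsf r}\le3kn\qquad\text{and}\qquad E_{\mathsf s}+E_{\mathsf f}\le\delta N.$$
The second condition says that at most $\delta n$ variables are free.

An instance with a solution gives a configuration by *coarsening*. Start with all variables frozen. As long as possible, free the first frozen variable that has no critical edge to a clause whose variables are all frozen. Then colour by rules 1–3.

This colouring is valid. Indeed, if a non-separating clause had only one free port, that port would be critical, and its variable could not have been freed. Reassigning free variables never violates a separating clause, so
$$w(\omega)\le Z.\tag{1}$$

The next lemma is a crude form of [DSS, Proposition 2.2].

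**Lemma 1.** *With probability $1-o(1)$, every solution gives a tame configuration.*

*Proof.* We have $\mathbb EZ=2^n(1-2^{1-k})^m\le e^{3n/2^k}$. Condition on a fixed assignment being a solution. The matching stays uniform, and the clause bit vectors are independent and uniform among nonconstant vectors. It suffices to show that tameness then fails with probability at most $2e^{-\delta n}$.

The number of clauses with a critical port is binomial with mean at most $kn$. So $E_{\mathsf r}>3kn$ has probability at most $e^{-kn}$.

If more than $\delta n$ variables are freed, let $S$ consist of the first $j=\lceil\delta n\rceil$ of them. No clause can have exactly one edge to $S$ with that edge critical.

Fix a set $S$ of size $j$ and expose its $dj$ edges. Each hits an already visited clause with conditional probability at most $2k\delta$. So there are fewer than $dj/8$ repeats, except with probability $2^{dj}(2k\delta)^{dj/8}\le2^{-dj}$. In that case at least $3dj/4$ clauses have exactly one edge to $S$. These edges are critical independently, each with probability at least $2^{1-k}$. A union bound over $S$ gives
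$$(e/\delta)^j\Big(2^{-dj}+\exp\big(-\tfrac34dj2^{1-k}\big)\Big)\le(e2^{k/2})^j\,2^{-2kj/3}\le e^{-\delta n}.\qquad\square$$

For an interval $I$ of length one and a function $X\ge0$ of configurations, define
$$W_I[X]=\frac{e^{-n\mathfrak F}}{N!\,2^N}\sum_{\omega\text{ tame},\ \log w(\omega)\in I}w(\omega)^{\lambda-1}X(\omega).$$
Each instance–solution pair has probability $1/(N!\,2^NZ)$, and distinct pairs give distinct configurations. If $Z\ge Z_0$, then (1) gives
$$\frac1Z\le\frac1{\max(w,Z_0)}=Z_0^{-\lambda}w^{\lambda-1}\min\big\{(w/Z_0)^{1-\lambda},(w/Z_0)^{-\lambda}\big\}.$$
Since $0<\lambda<1$, the minimum is summable over unit intervals of $\log w$. Hence, with a new constant $C_\varepsilon$,
$$\mathbb E[X;\ Z\ge Z_0,\ \text{tame}]\le C_\varepsilon\sqrt n\,\sup_IW_I[X].\tag{2}$$

## 3. Blocks under the limit law

### 3.1 The law on the tree

A message is *hard* if it is a point mass, and *soft* otherwise. The output of a clause is *marked* if its inputs include both point masses; it is then uniform. We keep the mark as part of the message, so that $\hat\mu$ also records it.

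For a finite subtree $T$, define a measure on admissible bits and inputs by
$$d\mathbb P_T=\frac{(\bar Z/2)^\ell}{\dot Z^v\hat Z^a}\,Z_T^{\lambda-1}\prod_{i\in\partial T}\psi_i(\sigma_i)\,\mu_i(d\psi_i).\tag{3}$$
Here $\mu_i=\hat\mu$ at variable ports and $\mu_i=\dot\mu$ at clause ports. The density is $0$ when $Z_T=0$.

**Lemma 2.** *The $\mathbb P_T$ are the marginals of an automorphism-invariant law $\mathbb P_\star$ of bits and messages on $\mathbb T$. Almost surely, each message is the output computed from the messages feeding it, and gives positive weight to the bit of the port it enters. The law of $(z,L)$ on $T_t$ is $\mathcal P_\star^t$.*

*Proof.* If $T$ is a single vertex, (3) has mass one by the definitions of $\dot Z$ and $\hat Z$. In this case $Z_T=\zeta\langle x,y\rangle$, where $x,y$ are the two messages at one port and $\zeta$ normalizes the outgoing one. The fixed point equations therefore give $\mathbb E\zeta^\lambda=\dot Z/\bar Z$ at a variable and $\mathbb E\zeta^\lambda=\hat Z/\bar Z$ at a clause. They also show that the bit and the two messages at a port have law
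$$\bar Z^{-1}\langle x,y\rangle^{\lambda-1}x(\sigma)y(\sigma)\,\dot\mu(dx)\hat\mu(dy).\tag{4}$$

Now form $T'$ by attaching a vertex at $i\in\partial T$, and fix the literal of the new edge. Let $\psi_i$ be the message it sends into $T$. Summing over its bits gives the factor $\zeta\psi_i(\sigma_i)$, so $Z_{T'}=\zeta Z_T$.

The new inputs thus enter (3) only through $\psi_i$ and a factor $\zeta^\lambda$. They integrate to $\mathbb E\zeta^\lambda\cdot\mu_i(d\psi_i)$. Each value of the new literal therefore contributes $\frac12\mathbb P_T$. This proves consistency and shows that the literals are uniform. The remaining claims follow from (3). $\square$

Colour each edge of $\mathbb T$ by the types of its two messages. The following four cases are exhaustive and disjoint.

| colour | $x$ (into the clause) | $y$ (into the variable) |
|---|---|---|
| $\mathsf r$ | any | hard |
| $\mathsf b$ | hard | soft |
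| $\mathsf s$ | soft | marked |
| $\mathsf f$ | soft | soft and unmarked |

**Lemma 3.** *This colouring is valid. Given the bits on $T$, the colouring of $T$ equals a prescribed valid colouring exactly when every input on $\partial T$ has the type listed for its prescribed colour.*

*Proof.* Take a validly coloured vertex and a port $i$. Suppose that the inputs at the other ports have the listed types. We check that the output at $i$ does too, recalling that hard messages agree with the bits.

- At a variable, a $\mathsf b$ port has hard output because another port is $\mathsf r$. A free port has soft output because all inputs are soft.
- At a clause, the output is hard exactly when $i$ is critical and all other inputs are hard. By rules 2 and 3, this happens exactly when $i$ is $\mathsf r$.
- If $i$ is a free clause port, the hard inputs are those at the $\mathsf b$ ports. So the output is marked exactly when $i$ is $\mathsf s$.

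Induction from $\partial T$ proves the "if" part of the second claim. The "only if" part is the definition.

For validity, it now suffices to find at each vertex a valid colouring that fits its inputs.

- At a variable with a hard input, colour the hard inputs $\mathsf r$ and the rest $\mathsf b$. At any other variable, colour marked inputs $\mathsf s$ and the rest $\mathsf f$.
- At a clause with a critical port whose other inputs are all hard, colour that port $\mathsf r$ and the rest $\mathsf b$. At any other clause, colour the hard inputs $\mathsf b$ and the soft ones by rule 3. $\square$

### 3.2 A product formula

For $c\in\{\mathsf r,\mathsf b,\mathsf s\}$, let $\kappa_c=\bar Z^{-1}\int y(1)^\lambda\,d\hat\mu$, integrated over the messages $y$ of the type listed for $c$. Put
$$\eta_{\mathsf r}=2\int x(1)^\lambda d\dot\mu,\qquad\eta_{\mathsf b}=1-\phi,\qquad\eta_{\mathsf s}=\phi,\qquad A=\frac{\bar Z^d}{\dot Z},\qquad B=\frac{2^{-k}}{\hat Z}.$$
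Let $h_c$ be the probability that an edge has colour $c$, and put $E_c^\star=Nh_c$. By (4), $h_c=\kappa_c\eta_c$ for $c\ne\mathsf f$.

For a tree pattern $\tau$, let $p(\tau)$ be the probability that a fixed subtree of $\mathbb T$ of the same shape has the bits and colours of $\tau$.

**Lemma 4.** *For a closed tree pattern,*
$$p(\tau)=A^vB^a\,w(\tau)^{\lambda-1}\prod_{\text{dangling variable ports}}\kappa_c\prod_{\text{dangling clause ports}}\eta_c .\tag{5}$$

*Proof.* By Lemma 3, we must integrate (3) over a product set of inputs. Every frozen port carries a hard message, so every nonzero term of $Z_T$ agrees with $\sigma$ on the frozen ports.

There remain $w(\tau)$ choices for the free variables. Each dangling $\mathsf s$ port of a variable contributes $\frac12=\psi_i(\sigma_i)$. The bit at a dangling $\mathsf s$ port of a clause is unconstrained, so its input sums to $1$. Hence
$$Z_T=w(\tau)\prod\nolimits_i'\psi_i(\sigma_i),$$
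where the product omits the $\mathsf s$ ports of clauses.

The integral now factorizes. It gives $\bar Z\kappa_c$ at a dangling variable port and $\eta_c/2$ at a dangling clause port. There are $dv-\ell$ ports of the first kind and $ka-\ell$ of the second, which yields (5). $\square$

We record the sizes of these constants. By the clause recursion, $\hat Z\kappa_c$ is the expectation of $(1-\prod_{i<k}x_i(1))^\lambda$ on the event that the output has the type listed for $c$. Therefore
$$\hat Z\kappa_{\mathsf r}=\big(\tfrac{1-\phi}2\big)^{k-1},\qquad 1-2\big(\tfrac{1+\phi}2\big)^{k-1}\le\hat Z\kappa_{\mathsf s}\le\hat Z\kappa_{\mathsf b}\le1,\qquad 1-2\big(\tfrac{1+\phi}2\big)^{k}\le\hat Z\le1.$$
Put $\rho=\kappa_{\mathsf r}/(\kappa_{\mathsf r}+\kappa_{\mathsf b})$. Fact 1 gives
$$\hat Z,\ \kappa_{\mathsf b},\ \kappa_{\mathsf s}=1+O(2^{-k}),\qquad \kappa_{\mathsf r},\ \rho=2^{1-k}\big(1+O(k2^{-k})\big).\tag{6}$$
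Also $\phi>0$, because a variable whose inputs are all marked has soft output. So all $\kappa_c$ and $\eta_c$ are positive.

Dropping one of the two products in $\dot Z$ gives $A\le(\kappa_{\mathsf r}+\kappa_{\mathsf b})^{-d}$. Since $d\rho=k\log2+O(1)$, we obtain
$$A\kappa_{\mathsf r}^j\kappa_{\mathsf b}^{d-j}\le\rho^j(1-\rho)^{d-j},\qquad\text{and in particular}\qquad A\kappa_{\mathsf b}^d=O(2^{-k}).\tag{7}$$

### 3.3 Intensities

For closed patterns that are not trees, define $p$ by (5). Define the *intensity*
$$\pi(\tau)=n^vm^aN^{-\ell}p(\tau).$$
For trees this has a direct meaning. Number the ports of $\mathbb T$ uniformly at random. A variable is entered through a prescribed port with probability $n/N$, and a clause with probability $m/N$. So $\pi(\tau)/n$ is the probability that $\tau$ occurs with a chosen variable at a given variable of $\mathbb T$. The same holds for $\pi(\tau)/m$ and clauses.

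Let $\mathcal B$ be the set of isomorphism classes of tree blocks, together with those of cyclic blocks having at most $\delta n$ variables. Write $\pi_\beta=\pi(\beta)$. Isomorphisms preserve port numbers, so tree patterns have no nontrivial automorphisms.

**Lemma 5.** *All blocks of $\mathbb T$ are almost surely finite, and*
$$\sum_{\text{free }\beta\in\mathcal B}\pi_\beta e^{|\beta|}\lesssim2^{-k}n,\qquad\sum_{\text{cyclic }\beta\in\mathcal B}\pi_\beta e^{|\beta|}\le1 .\tag{8}$$

*Proof.* For a free block, (5)–(7) and $\ell\le ka$ give
$$p(\beta)\le A^vB^a\kappa_{\mathsf b}^{dv-\ell}\le(C_02^{-k})^{v+a}.\tag{9}$$
Write $\ell=v+a-1+j$, where $j\ge0$, and $j=0$ for trees. Rule 3 gives $\ell\ge2a$. Hence $\ell\le2(v+j)$ and $\binom{ka}\ell\le(2k)^\ell$.

On labelled vertices there are at most $\binom{ka}\ell(dv)^\ell$ choices of edges. There are at most $2^{v+a+\ell}$ choices of bits, since the $\mathsf b$ ports of a clause have equal bits. An automorphism is determined by the image of one variable, so each class has at least $v!\,a!/v$ labellings.

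Using $m\le2^kn$, the sum of $\pi_\beta e^{|\beta|}$ for given $v$ and $j$ is at most
$$\begin{aligned}\sum_a\frac{v}{v!\,a!}\Big(\frac{4kv}n\Big)^\ell(C_02^{-k}n)^v(C_0n)^a
&\le n(4k)^{2(v+j)}\Big(\frac vn\Big)^j\frac{(C_02^{-k}v)^v}{v!}\sum_a\frac{(C_0v)^a}{a!}\\
&\le n\,(C_0'k^22^{-k})^v\Big(\frac{16k^2v}n\Big)^j .\end{aligned}$$
When $j\ge1$ we have $16k^2v/n\le16k^2\delta\le\frac12$. Summing over $v$ and $j$ proves (8).

For a tree, (9) also bounds the probability of the larger event in which each dangling variable port may be $\mathsf s$ or $\mathsf f$. To see this, use $Z_T\ge\prod_i\psi_i(\sigma_i)$ in (3), and integrate over soft inputs at variables and hard inputs at clauses.

If a given variable lies in an infinite block, then for every $R$ its radius-$2R$ ball within that block realizes such an event with $v\ge R$. This has probability at most $\sum_{v\ge R}v(C_0'k^22^{-k})^v$, which tends to $0$. $\square$

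A *copy* of $\tau$ is an injective map on vertices preserving edges, port numbers, bits and colours. Let $F_\tau(\cdot)$ count copies. If $\tau$ is a tree consisting of one piece, partitioning by the block that contains it gives
$$\pi(\tau)=\sum_{\text{tree }\beta}\pi_\beta F_\tau(\beta).\tag{10}$$

Let $\dot E_c(\beta)$ and $\hat E_c(\beta)$ count the variable ports and the clause ports of colour $c$. Apply (10) to single vertices, and use $v+a-\ell=1$ for trees. This gives
$$\sum_{\text{tree }\beta}\pi_\beta\dot E_c(\beta)=\sum_{\text{tree }\beta}\pi_\beta\hat E_c(\beta)=E_c^\star,\qquad\sum_{\text{tree }\beta}\pi_\beta=n+m-E^\star_{\mathsf f}.\tag{11}$$

Finally, suppose that $\tau$ is closed or is a tree, and has pieces $\tau_1,\dots,\tau_j$. Then
$$\pi(\tau)=\frac{\prod_i\pi(\tau_i)}{\prod_{\text{cut edges}}E_c^\star}.\tag{12}$$
For closed patterns this follows from (5) and $h_c=\kappa_c\eta_c$. For a general tree, sum the closed case over all ways of extending each piece to a finite tree block, as in (10).

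## 4. The Poisson comparison

Under a law $P$, let $\xi=(\xi_\beta)_{\beta\in\mathcal B}$ be independent Poisson variables with means $\pi_\beta$. For a function $g$ on blocks, write $g(\xi)=\sum_\beta\xi_\beta g(\beta)$.

The *profile* of a configuration is its vector of block counts. If the configuration is tame, has edge counts $E$ and has $\log w\in I$, then its profile lies in
$$\mathcal A(E,I)=\big\{\xi:\ \dot E_c(\xi)=\hat E_c(\xi)=E_c\text{ for all }c,\quad(\log w)(\xi)\in I\big\}.$$
Put $\Delta=E-E^\star$, so that $\sum_c\Delta_c=0$, and
$$J(E)=\sum_{c\ne\mathsf f}\Big(E_c\log\frac{E_c}{E_c^\star}-\Delta_c\Big)\le\frac{C|\Delta|^2}n .$$

**Lemma 6.** *For tame $E$ and $\xi\in\mathcal A(E,I)$, we have $W_I[\text{profile}=\xi]\le Cn^2e^{J(E)}P(\xi)$.*

*Proof.* There are at most $n!\,m!/\prod_\beta\xi_\beta!$ ways to place the blocks. There are then $\prod_{c\ne\mathsf f}E_c!$ ways to match their dangling ports. By (5) and (12), each resulting configuration satisfies
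$$e^{-n\mathfrak F}2^{-N}w^{\lambda-1}=p(\omega)=\frac{N^N}{n^nm^m}\,\frac{\prod_\beta\pi_\beta^{\xi_\beta}}{\prod_{c\ne\mathsf f}(E_c^\star)^{E_c}} .$$
The total weight is therefore at most
$$\frac{n!}{n^n}\,\frac{m!}{m^m}\,\frac{N^N}{N!}\prod_{c\ne\mathsf f}\frac{E_c!}{(E_c^\star)^{E_c}}\cdot e^{\sum_\beta\pi_\beta}P(\xi).$$
By (8) and (11), $\sum_\beta\pi_\beta\le n+m-N+\sum_{c\ne\mathsf f}E_c^\star+1$. Stirling's formula finishes the proof. $\square$

The next lemma shows that the Poisson cost of a deviation outweighs the gain $e^{J(E)}$.

**Lemma 7.** *For every tame $E$ there are $q_\beta\ge0$ with the following property. If $P_E$ is the product Poisson law with means $q_\beta\pi_\beta$, then*
$$e^{J(E)}P(\xi)\le3e^{-|\Delta|^2/(Cn)}P_E(\xi)\qquad\text{for all }\xi\in\mathcal A(E,I).$$
*For each fixed $\beta$, $q_\beta\to1$ as $\Delta/n\to0$.*

*Proof.* Put $\gamma=2^{k/8}$, $u_{\mathsf r}=\Delta_{\mathsf r}/n$, $u_{\mathsf s}=\Delta_{\mathsf s}/N$ and $u_{\mathsf f}=\Delta_{\mathsf f}/N$. Let
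$$Q=\gamma^{-1}u_{\mathsf r}^2+\gamma^2u_{\mathsf s}^2+\gamma^2du_{\mathsf f}^2,\qquad\bar u=|u_{\mathsf s}|+|u_{\mathsf f}|+2^{-k}|u_{\mathsf r}|.$$
Then $nQ\ge|\Delta|^2/(Cn)$ and $|\Delta_{\mathsf b}|\le N\bar u$. Moreover,
$$|u_{\mathsf r}|\le\sqrt{\gamma Q},\qquad\bar u\le3\sqrt Q/\gamma,\qquad2^ku_{\mathsf f}^2\le Q/\gamma^2 .\tag{13}$$
By (6), (8) and (11), $h_{\mathsf r}=O(2^{-k})$ and $h_{\mathsf s}+h_{\mathsf f}\lesssim2^{-k}$. Thus $h_{\mathsf b}\ge\frac12$, and tameness gives $|u_{\mathsf r}|=O(k)$ and $\bar u=O(\gamma^{-4})$.

With the convention $0^0=1$, define
$$\theta(\beta)=\gamma^{-1}u_{\mathsf r}\dot E_{\mathsf r}(\beta)+\gamma^2u_{\mathsf s}\frac{\dot E_{\mathsf s}(\beta)}d+\gamma^2u_{\mathsf f}\dot E_{\mathsf f}(\beta),\qquad q_\beta=e^{\theta(\beta)}\prod_{c\ne\mathsf f}\Big(\frac{E_c}{E_c^\star}\Big)^{\hat E_c(\beta)} .$$
The part of $q_\beta$ that is linear in $\Delta$ is
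$$\Lambda(\beta)=\theta(\beta)+\sum_{c\ne\mathsf f}\hat E_c(\beta)\frac{\Delta_c}{E_c^\star}\ \ge\ \log q_\beta .$$
For $\xi\in\mathcal A(E,I)$, (11) gives
$$\sum_\beta\xi_\beta\log q_\beta=J(E)+nQ+\sum_{\text{tree }\beta}\pi_\beta\Lambda(\beta).$$
Consequently
$$\log\frac{e^{J(E)}P(\xi)}{P_E(\xi)}=-nQ+\sum_{\text{tree }\beta}\pi_\beta\big(q_\beta-1-\Lambda(\beta)\big)+\sum_{\text{cyclic }\beta}\pi_\beta(q_\beta-1).\tag{14}$$
We bound these sums for each kind of block. For the first two kinds we use
$$e^x-1-x\le\chi^2e^y\qquad\text{whenever }|x|\le\chi y,\quad y\ge 0,\quad0\le\chi\le1.$$

*Frozen variables.* With $j$ red ports, $|\log q_\beta|=\chi j/k$, where $\chi=k|u_{\mathsf r}|/\gamma\le1$. By (7), their contribution is at most
$$2n\chi^2\sum_j\binom dj\rho^j(1-\rho)^{d-j}e^{j/k}=O(n\chi^2)\lesssim nQ/\gamma .$$

*Free blocks.* Here $\dot E_{\mathsf r}=\hat E_{\mathsf r}=\hat E_{\mathsf s}=0$, while $\dot E_{\mathsf s}/d$, $\dot E_{\mathsf f}$ and $\hat E_{\mathsf b}$ are at most $k|\beta|$. So $|\log q_\beta|\le\chi|\beta|$ with $\chi=C_0k\gamma^2\bar u\le1$. By (8), the trees contribute $\lesssim2^{-k}n\chi^2\lesssim nQ/\gamma$, and the cyclic sum is at most $1$.

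*Separating clauses.* Their total intensity is $(m/\hat Z)G(\eta)$, where
$$G(\eta)=(\eta_{\mathsf b}+\eta_{\mathsf s})^k-2\big(\tfrac12\eta_{\mathsf b}+\eta_{\mathsf s}\big)^k+\eta_{\mathsf s}^k+k2^{1-k}(\eta_{\mathsf r}-\eta_{\mathsf b})\eta_{\mathsf b}^{k-1}.$$
The first three terms require both frozen bits to appear, by inclusion–exclusion. The last term recolours the critical port of a fully frozen clause.

The tilt replaces $\eta$ by $\eta+D$, where $D_c=\Delta_c/(N\kappa_c)$. So the contribution to (14) is
$$(m/\hat Z)\big[G(\eta+D)-G(\eta)-\nabla G(\eta)\cdot D\big].$$
By (6) and $\Delta_{\mathsf b}+\Delta_{\mathsf s}=-\Delta_{\mathsf r}-\Delta_{\mathsf f}$,
$$D_{\mathsf r}=O(|u_{\mathsf r}|/k),\qquad|D_{\mathsf b}|+|D_{\mathsf s}|=O(\bar u),\qquad D_{\mathsf b}+D_{\mathsf s}=O\big(|u_{\mathsf f}|+2^{-k}(\bar u+|u_{\mathsf r}|)\big).$$

Between $\eta$ and $\eta+D$, the coordinates $\mathsf r,\mathsf b,\mathsf s$ are respectively $O(1)$, $1+O(\delta)$ and $O(\delta)$. The first term of $G$ thus has Taylor remainder $\lesssim(D_{\mathsf b}+D_{\mathsf s})^2$. The other terms are affine in $\eta_{\mathsf r}$, and their second derivatives are $\lesssim2^{-k}$ in absolute value. By (13), the contribution is
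$$\lesssim n\big[2^ku_{\mathsf f}^2+2^{-k}(\bar u+|u_{\mathsf r}|)^2+\bar u(\bar u+|u_{\mathsf r}|)\big]\lesssim nQ/\sqrt\gamma .$$

Since $\gamma$ is exponential in $k$, the right side of (14) is at most $1-nQ/2$ for $k\ge k_0$. $\square$

**Lemma 8.** *The following bounds hold uniformly in $I$ and tame $E$.*

(a) *If $|\Delta|\le n^{2/3}$, then $P_E(\mathcal A(E,I))\le Cn^{-4}$.*

(b) *If $0\le g(\beta)\le|\beta|$ for all $\beta$, then $\mathbb E_P\big[\,|g(\xi)-\mathbb E_Pg(\xi)|\,;\ \mathcal A(E,I)\big]\le Cn^{-7/2}$.*

*Proof.* Fix eight blocks:

- two frozen variables, with one and two red ports;
- three separating clauses, with $(\hat E_{\mathsf r},\hat E_{\mathsf b},\hat E_{\mathsf s})$ equal to $(1,k-1,0)$, $(0,k,0)$ and $(0,k-1,1)$;
- three free paths, with one, two and three variables.

We claim that their vectors $(\dot E_{\mathsf r},\dot E_{\mathsf b},\hat E_{\mathsf r},\hat E_{\mathsf b},\hat E_{\mathsf s},\dot E_{\mathsf s},\dot E_{\mathsf f},\log w)$ are linearly independent. The first five vectors span the first five coordinates. In the last three coordinates, the paths give
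$$(d,0,\log2),\qquad(2d-2,2,\log3),\qquad(3d-4,4,\log w_3),$$
where $w_3$ is the weight of the longest path. These are independent because the integer $w_3$ is not $9/2$.

Condition on the counts of all other blocks. The event $\mathcal A(E,I)$ then confines the eight remaining counts to a segment of bounded length, and hence to at most $C$ values.

These eight counts have means at least $n/C$ under $P$, and also under $P_E$ when $|\Delta|\le n^{2/3}$. A Poisson law of mean $\nu$ has point probabilities $p_j\le C_0\nu^{-1/2}$. So the conditional probability of $\mathcal A(E,I)$ is at most $Cn^{-4}$. This proves (a).

For (b), split $g(\xi)-\mathbb E_Pg(\xi)$ into eight special terms and the rest. The rest has variance at most $\sum_\beta\pi_\beta|\beta|^2\le Cn$, so it contributes at most $C\sqrt n\cdot n^{-4}$. For a special term, unimodality of the Poisson law gives $|j-\nu|p_j\le1$. The other seven counts then supply the factor $Cn^{-7/2}$. $\square$

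## 5. Proof of the Theorem

**Step 1: the colour counts.** Let $K\ge1$. Sum Lemmas 6 and 7 over tame $E$, which range over a three-dimensional lattice. Use Lemma 8(a) when $|\Delta|\le n^{2/3}$, and $P_E\le1$ otherwise. Uniformly in $I$,
$$W_I\big[|\Delta|>K\sqrt n\big]\le Cn^{-2}\sum_{|\Delta|>K\sqrt n}e^{-|\Delta|^2/(Cn)}+Cn^5e^{-n^{1/3}/C}\le\frac{Ce^{-K^2/C}+o(1)}{\sqrt n}.$$
By (2), Lemma 1 and Fact 2, we can choose $K$ so that the event
$$\mathcal G=\{Z\ge Z_0,\ \omega\text{ tame},\ |\Delta|\le K\sqrt n\}$$
has probability at least $1-2\varepsilon$ for large $n$. From now on, constants may also depend on $\varepsilon$ and $K$.

**Step 2: matching the blocks.** Let $\tau$ be a pattern of shape $T_t$, with pieces $\tau_1,\dots,\tau_j$ and $j-1$ cut edges. Fix a placement of blocks with profile $\xi\in\mathcal A(E,I)$, where $|\Delta|\le K\sqrt n$. All colour-preserving matchings of the dangling ports have the same weight in $W_I$. Choose one uniformly, and put
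$$M=\frac{\prod_iF_{\tau_i}(\xi)}{\prod_{\text{cut edges}}E_c}.$$
Here $F_{\tau_i}(\xi)\le Cn$, and $E_c\ge n/C$ for $c\neq\mathsf f$.

A copy of $\tau$ consists of disjoint copies of its pieces with $j-1$ specified pairs of ports matched. There are $\prod_iF_{\tau_i}(\xi)+O_*(n^{j-1})$ disjoint choices. Each is matched correctly with probability $(1+O_*(1/n))/\prod E_c$. So $F_\tau(\omega)$ has mean $M+O_*(1)$.

The same count shows that the expected number of ordered pairs of disjoint copies is $M^2+O_*(n)$. Degrees are bounded, so there are only $O_*(n)$ overlapping pairs. Hence $F_\tau(\omega)-M$ has mean square at most $Cn$.

Comparing $M$ with (12), we find that the mean of $|F_\tau(\omega)-\pi(\tau)|$ over the matching is at most
$$C\Big(\sqrt n+\sum_i|F_{\tau_i}(\xi)-\pi(\tau_i)|\Big).\tag{15}$$

**Step 3: averaging over profiles.** We have $F_{\tau_i}(\beta)\le|\beta|$. By (8) and (10), $\mathbb E_PF_{\tau_i}(\xi)=\pi(\tau_i)+O(1)$. Lemma 8(b), together with the bound $P(\mathcal A(E,I))\le Cn^{-4}$ from its proof, shows that (15) has $P$-integral at most $Cn^{-7/2}$ over $\mathcal A(E,I)$.

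There are at most $Cn^{3/2}$ vectors $E$ with $|\Delta|\le K\sqrt n$, and each has $J(E)\le C$. Lemma 6 therefore gives
$$W_I\big[\,|F_\tau-\pi(\tau)|\,;\ |\Delta|\le K\sqrt n\,\big]\le Cn^{3/2}\cdot n^2\cdot n^{-7/2}=C .$$
By (2),
$$\mathbb E\big[\,|F_\tau(\omega)-\pi(\tau)|\,;\ \mathcal G\,\big]\le C\sqrt n .$$

Finally,
$$n\,\mathbb P_n^t(z_t,L_t)=\sum_\tau F_\tau(\omega),\qquad n\,\mathcal P_\star^t(z_t,L_t)=\sum_\tau\pi(\tau),$$
where the second identity uses Lemma 2. Both sums run over the finitely many patterns of shape $T_t$ whose values and literals, in port order, are $(z_t,L_t)$. Hence
$$\mathbb E\big[d_{\rm TV}(\mathbb P_n^t,\mathcal P_\star^t);\ \mathcal G\big]\le C/\sqrt n.$$
Markov's inequality gives the asserted bound with probability at least $1-3\varepsilon$. Since $\varepsilon$ was arbitrary, the Theorem follows. $\blacksquare$

**Remark.** The rate is optimal, as noted in [SS]. Flipping a variable together with its literals preserves the model, so the sampled solution is uniform on $\{0,1\}^n$. Its fraction of ones therefore deviates from $\frac12$ by order $n^{-1/2}$. The root is unbiased under $\mathcal P^t_\star$, and only $O_*(1)$ balls contain a cycle in expectation.

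## References

[AT] R. Arratia and S. Tavaré, Independent process approximations for random combinatorial structures. *Adv. Math.* 104 (1994), 90–154.

[BC] C. Bordenave and P. Caputo, Large deviations of empirical neighborhood distribution in sparse random graphs. *Probab. Theory Related Fields* 163 (2015), 149–222.

[CKM] A. Coja-Oghlan, T. Kapetanopoulos and N. Müller, The replica symmetric phase of random constraint satisfaction problems. *Combin. Probab. Comput.* 29 (2020), 346–422.

[CP] A. Coja-Oghlan and K. Panagiotou, Going after the $k$-SAT threshold. *Proc. STOC* (2013), 705–714.

[DSS] J. Ding, A. Sly and N. Sun, Satisfiability threshold for random regular NAE-SAT. *Comm. Math. Phys.* 341 (2016), 435–489.

[KMRSZ] F. Krzakała, A. Montanari, F. Ricci-Tersenghi, G. Semerjian and L. Zdeborová, Gibbs states and the set of solutions of random constraint satisfaction problems. *Proc. Natl. Acad. Sci. USA* 104 (2007), 10318–10323.

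[NSS1] D. Nam, A. Sly and Y. Sohn, One-step replica symmetry breaking of random regular NAE-SAT I. arXiv:2011.14270.

[NSS2] D. Nam, A. Sly and Y. Sohn, One-step replica symmetry breaking of random regular NAE-SAT II. *Comm. Math. Phys.* 405 (2024), article 61. arXiv:2112.00152.

[SS] A. Sly and Y. Sohn, Local geometry of NAE-SAT solutions in the condensation regime. arXiv:2305.17334. Also in *Proc. STOC* (2024) and *Probab. Theory Related Fields*.

[SSZ] A. Sly, N. Sun and Y. Zhang, The number of solutions for random regular NAE-SAT. *Probab. Theory Related Fields* 182 (2022), 1–109.
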